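\documentclass[a4paper,12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{tikz}
\usepackage{a4wide}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{cit}[theorem]{Citation}
\newtheorem*{main:separation}{Theorem~\ref{thrm:separation}}
\newtheorem*{main:ceiling}{Theorem~\ref{thrm:ceiling}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\wX}{\widetilde{X}}
\DeclareMathOperator{\F}{F}
\DeclareMathOperator{\re}{Re}
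\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Separating BNSR-invariants with a planar flow]{Separating the BNSR-invariants of the pure braid groups with a planar flow}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Zaremsky proved that $\Sigma^{m-3}(P_n)\setminus\Sigma^{m-2}(P_n)$ is non-empty whenever $3\le m\le n$, by exhibiting explicit characters of the pure braid group $P_n$. We give a short proof, working directly from the definition of the invariants. There is a flow on the plane, circulating around a segment, under which any two points can only turn counterclockwise about each other. This flow and general position yield both the positive and the negative half of the theorem. The same argument locates every character that kills the center and has exactly one negative coefficient.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section*{Introduction}

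A group $G$ with a compact classifying space has a descending chain of BNSR-invariants $\Sigma^0(G)\supseteq\Sigma^1(G)\supseteq\cdots$, going back to Bieri, Neumann, Strebel and Renz \cite{bieri87,bieri88,renz88}. They consist of classes of characters $G\to\R$, and they govern the finiteness properties of the kernels of these characters.

For the pure braid group $P_n$, every character is a linear combination of the pairwise winding numbers $\omega_{i,j}$. Koban, McCammond and Meier determined $\Sigma^1(P_n)$ \cite{koban15}. Zaremsky \cite{zaremsky17} then showed that the chain descends strictly as far as $\Sigma^{n-2}(P_n)$, using the characters
$$\chi^m_n=\sum_{1\le i<j\le m}\omega_{i,j}-\binom{m}{2}\omega_{1,2}\text{.}$$
Our purpose is to give a simpler proof of his theorem:

\begin{main:separation}
If $3\le m\le n$ then $[\chi^m_n]\in\Sigma^{m-3}(P_n)\setminus\Sigma^{m-2}(P_n)$. In particular $\Sigma^{m-2}(P_n)$ is a proper subset of $\Sigma^{m-3}(P_n)$.
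\end{main:separation}

It follows that $\ker(\chi^m_n)$ has type $\F_{m-3}$ and does not have type $\F_{m-2}$. We in fact treat, with no extra work, every character whose coefficients sum to zero and include just one negative number (Proposition~\ref{prop:one_neg}). To cover both of the headline results of \cite{zaremsky17}, we also include a proof of the following. It is independent of the separation theorem, and the argument for it is a standard one.

\begin{main:ceiling}
For $n\ge2$, both $\Sigma^{n-2}(P_n)$ and $\Sigma^\infty(P_n)$ consist precisely of the classes $[\sum a_{i,j}\omega_{i,j}]$ with $\sum a_{i,j}\ne0$.
\end{main:ceiling}

The idea for separation is this. Given a configuration of $n$ points in the plane, hold the first two still and let the others circulate around the segment joining them. No winding number ever decreases, and the height function of $\chi^m_n$ tends to infinity unless the points numbered $3,\dots,m$ all lie on the segment. The exceptional configurations form a submanifold of codimension $m-2$. A disk of smaller dimension can be moved off this submanifold and then carried upward, which gives the positive half. A small sphere linking the submanifold can be carried upward too, and it stays linked, which gives the negative half.

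We compare this with earlier approaches. The proof in \cite{zaremsky17} uses Morse theory on the Garside complex, computes the homotopy types of certain subposets of the weak Bruhat order, and finally transfers the result from $P_m$ to $P_n$. Kochloukova and Vidussi \cite{kochloukova23} found a second proof that the inclusions are proper. They induct along a poly-free series, using the openness of the invariants and a theorem on the invariants of groups acting on trees. Each step perturbs a character by a sufficiently small amount, so their method does not locate the $\chi^m_n$. Closest in spirit to ours is the work of Kohno and Pajitnov \cite{kohno15}, who compute the Novikov homology of hyperplane complements for positive characters. After the first two points are fixed, $\chi^n_n$ is such a character. They use the same height function as we do, together with gradient estimates near the hyperplanes and a perturbation to a Morse function. The proof below needs no Morse theory, no estimates and no induction. Beyond the definition of the invariants, it relies only on the asphericity of configuration space, the nerve theorem and transversality.

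Several of the ingredients have a history. Certifying membership in $\Sigma^d$ by pushing disks upward is the idea behind the criterion of Bieri and Renz \cite{bieri88}. Our exceptional configurations come from the bounded chambers of a real arrangement, whose importance is familiar from hypergeometric integrals \cite{varchenko95}. Winding numbers of pairs of orbits of area-preserving flows were studied by Gambaudo and Ghys \cite{gambaudo97}. What is new here, to our knowledge, is the choice of flow and its use for these invariants.

Section~\ref{sec:invs} contains the definition of the invariants and the general facts that we quote. Section~\ref{sec:gps} explains how to read off $\Sigma^d(P_n)$ from configuration space, and Section~\ref{sec:flow} constructs the flow. The theorems are proved in Section~\ref{sec:results}.

\section{BNSR-invariants}\label{sec:invs}

Let $(Y_t)_{t\in\R}$ be a family of spaces with $Y_t\subseteq Y_s$ whenever $s\le t$. It is \emph{essentially $(d-1)$-connected} if for each $t$ there is $s\le t$ such that every map $S^j\to Y_t$ with $0\le j\le d-1$ extends to a map $D^{j+1}\to Y_s$.

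\begin{definition}[BNSR-invariants]\label{def:invs}
Let $G$ act freely and cocompactly on a contractible simplicial complex $Y$. Let $\chi\colon G\to\R$ be a non-zero homomorphism, and write $[\chi]$ for its class up to positive scaling. Choose a real function $\eta$ on the vertices of $Y$ with $\eta(gv)=\chi(g)+\eta(v)$, and let $Y_t$ be the full subcomplex on the vertices with $\eta\ge t$. Then $[\chi]\in\Sigma^d(G)$ means that $(Y_t)_{t\in\R}$ is essentially $(d-1)$-connected. We put $\Sigma^\infty(G)=\bigcap_d\Sigma^d(G)$.
\end{definition}

This does not depend on $Y$ or $\eta$ \cite{renz88}. Note that $\Sigma^0(G)$ contains every class. We will use two textbook facts from topology.

\begin{cit}[Nerves]\cite[Section~4.G]{hatcher02}\label{cit:nerve}
Let $\mathcal{U}$ be a family of open subsets of a metrizable space, all of whose non-empty finite intersections are contractible. Then the nerve of $\mathcal{U}$ is homotopy equivalent to the union of $\mathcal{U}$. Up to homotopy, these equivalences commute with the inclusions coming from subfamilies.
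\end{cit}

The last sentence holds because the nerve and the union both receive natural equivalences from the homotopy colimit of the intersections.

\begin{cit}[Transversality]\cite[Chapter~2]{guillemin74}\label{cit:transverse}
Let $E$ be a smooth manifold and $N$ a submanifold of codimension $k\ge1$, both without boundary, with $N$ closed as a subset of $E$.
\begin{enumerate}
\item Every map to $E$ from a disk of dimension less than $k$ can be approximated arbitrarily closely by maps that miss $N$.
\item If $E$ is contractible, there is no map $S^k\to E$ for which the preimage of $N$ is a single point, near which the map is smooth and transverse to $N$.
\end{enumerate}
\end{cit}

Part (2) is the homotopy invariance of the mod $2$ intersection number. The next result is not needed for the separation theorem, only for the statements that come after it. Recall that \emph{type $\F_d$} means having a classifying space with finite $d$-skeleton.

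\begin{cit}\cite{bieri88,renz88}\label{cit:kernels}
For $G$ as above and $d<\infty$, the set $\Sigma^d(G)$ is open in the sphere of character classes. If $\chi$ has infinite cyclic image, then $\ker(\chi)$ has type $\F_d$ exactly when $[\chi]$ and $[-\chi]$ both lie in $\Sigma^d(G)$.
\end{cit}

\section{Pure braid groups}\label{sec:gps}

The group $P_n$ is the fundamental group of the configuration space
$$X=\{(z_1,\dots,z_n)\in\C^n\mid z_i\ne z_j\text{ for }i\ne j\}\text{,}$$
whose universal cover $\wX$ is contractible \cite{fadell62}. The character $\omega_{i,j}=\omega_{j,i}$ assigns to a loop the winding number of $z_i-z_j$ about $0$. The $\omega_{i,j}$ with $i<j$ are a basis for the characters of $P_n$ \cite[Section~1.3]{kassel08}.

For $i<j$, fix a continuous branch $\theta_{i,j}=\theta_{j,i}\colon\wX\to\R$ of $\frac{1}{2\pi}\arg(z_i-z_j)$. Given a non-zero character $\chi=\sum_{i<j}a_{i,j}\omega_{i,j}$, define
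$$h=\sum_{i<j}a_{i,j}\theta_{i,j}\qquad\text{and}\qquad H_t=\{x\in\wX\mid h(x)>t\}\text{.}$$
Then $h(gx)=\chi(g)+h(x)$ for $g\in P_n$. Although $X$ is not compact, the open sets $H_t$ compute the invariants. We see this from a convex cover, in the manner of \cite{salvetti87}.

\begin{lemma}\label{lem:model}
We have $[\chi]\in\Sigma^d(P_n)$ if and only if $(H_t)_{t\in\R}$ is essentially $(d-1)$-connected.
\end{lemma}

\begin{proof}
For each pair $i<j$ impose one of the four conditions $\pm\re(z_i-z_j)>0$, $\pm\im(z_i-z_j)>0$. The non-empty sets obtained in this way form a finite cover of $X$ by convex open sets. Let $\mathcal{U}$ be the family of all components of their preimages in $\wX$, and let $Y$ be its nerve. A non-empty intersection of members of $\mathcal{U}$ maps homeomorphically onto the corresponding convex intersection in $X$. Hence $Y\simeq\wX$ is contractible, and $P_n$ acts on $Y$ freely and cocompactly.

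On any $U\in\mathcal{U}$, each $\theta_{i,j}$ varies by at most $1/2$, so $h$ varies by less than $c=\sum|a_{i,j}|$. Take $\eta(U)=\inf_U h$ in Definition~\ref{def:invs}, and let $W_t$ be the union of those $U$ with $\eta(U)\ge t$. By Citation~\ref{cit:nerve}, $Y_t\simeq W_t$ compatibly with inclusions. Since $H_{t+c}\subseteq W_t\subseteq H_{t-c}$, the families $(Y_t)$, $(W_t)$ and $(H_t)$ have the same essential connectivity.
\end{proof}

Permutations of the coordinates and complex conjugation lift to homeomorphisms of $\wX$. Up to additive constants, these permute the $\theta_{i,j}$ and negate the $\theta_{i,j}$, respectively. So the lemma gives the following well-known symmetry.

\begin{observation}[Symmetry]\label{obs:symmetry}
Whether $[\chi]$ lies in $\Sigma^d(P_n)$ is unaffected by relabeling the indices $1,\dots,n$ or by replacing $\chi$ with $-\chi$. \qed
\end{observation}

\section{The flow}\label{sec:flow}

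Write $\ii=\sqrt{-1}$, and let $\langle\cdot,\cdot\rangle$ be the Euclidean inner product on $\C$. For $w\in\C$, let $u(w)$ be the vector to $w$ from the nearest point of the segment $[0,1]$. Explicitly,
$$u(x+\ii y)=f(x)+\ii y\text{,}\qquad\text{where } f(x)=\min\{x,0\}+\max\{x-1,0\}\text{.}$$
Since $u$ is Lipschitz, the equation
\begin{equation}\label{eq:flow}
\dot w=\ii\,u(w)
\end{equation}
defines a flow on $\C$. It fixes $[0,1]$ pointwise. For $r>0$, the points within distance $r$ of $[0,1]$ form a convex region, and at a boundary point $w$ the vector $u(w)$ is the outward normal of length $r$. So the flow runs counterclockwise around this boundary at constant speed $r$, and $u(w)$ makes one full turn on each lap. See Figure~\ref{fig:flow}.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[line width=0.8pt]
 \draw[line width=2pt] (0,0) -- (2,0);
 \node[left] at (0,0) {$0$};
 \node[right] at (2,0) {$1$};
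 \foreach \r in {0.7,1.3}{
  \draw (0,-\r) -- (2,-\r) arc (-90:90:\r) -- (0,\r) arc (90:270:\r);
  \draw[->] (1.2,\r) -- (0.9,\r);
  \draw[->] (0.8,-\r) -- (1.1,-\r);
 }
\end{tikzpicture}
\caption{The stationary segment and two orbits.}\label{fig:flow}
\end{figure}

\begin{lemma}[Turning]\label{lem:turning}
Let $w(\tau)$ and $v(\tau)$ be distinct solutions of \eqref{eq:flow}, and let $\alpha(\tau)$ be a continuous argument of $w(\tau)-v(\tau)$. Then $\alpha$ is non-decreasing. Unless both solutions lie in $[0,1]$, we have $\alpha(\tau)\to\infty$ as $\tau\to\infty$.
\end{lemma}

\begin{proof}
Since $f$ is non-decreasing,
$$\dot\alpha=\im\frac{\dot w-\dot v}{w-v}=\frac{\langle u(w)-u(v),\,w-v\rangle}{|w-v|^2}\ge0\text{.}$$
For the second claim we may assume that $w$ is at least as far from $[0,1]$ as $v$ is, and that $w\notin[0,1]$. Then $v$ stays in the convex region bounded by the orbit of $w$, so $\langle w-v,u(w)\rangle\ge0$ at all times. Hence $\alpha$ stays within $\pi/2$ of a continuous argument of $u(w)$, and the latter tends to $\infty$.
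\end{proof}

For a configuration in $X$, put $w_j=(z_j-z_1)/(z_2-z_1)$, so that $w_1=0$ and $w_2=1$. Define a flow on $X$ by keeping $z_1$ and $z_2$ fixed and moving every $w_j$ according to \eqref{eq:flow}. Distinct solutions never meet, so this is well defined. Let $\Phi_\tau$ be its lift to $\wX$. As $z_i-z_j=(z_2-z_1)(w_i-w_j)$, the lemma has the following consequence.

\begin{corollary}\label{cor:turning}
Along any orbit of $\Phi_\tau$, the function $\theta_{1,2}$ is constant and every $\theta_{i,j}$ is non-decreasing. If $w_j\notin[0,1]$, then $\theta_{i,j}\to\infty$ as $\tau\to\infty$, for every $i\ne j$. \qed
\end{corollary}

\section{Main results}\label{sec:results}

\begin{proposition}\label{prop:one_neg}
Let $\chi=\sum a_{i,j}\omega_{i,j}$ be a character of $P_n$ with $\sum a_{i,j}=0$, having exactly one negative coefficient or exactly one positive coefficient. Let $m$ be the number of indices that belong to some pair $\{i,j\}$ with $a_{i,j}\ne0$. Then $[\chi]\in\Sigma^{m-3}(P_n)\setminus\Sigma^{m-2}(P_n)$.
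\end{proposition}

\begin{proof}
At least two coefficients are non-zero, so $k=m-2$ is at least $1$. By Observation~\ref{obs:symmetry} we may assume that the $m$ indices are $1,\dots,m$ and that $a_{1,2}$ is the only negative coefficient. Let
$$B=\{x\in\wX\mid w_3,\dots,w_m\in[0,1]\}\text{.}$$
This set is non-empty, closed, and invariant under both $P_n$ and the flow. The coordinates $w_3,\dots,w_m$ never equal $0$ or $1$, so near any of its points $B$ is cut out by $\im w_3=\dots=\im w_m=0$. Thus $B$ is a submanifold of codimension $k$.

By Corollary~\ref{cor:turning}, $h$ is non-decreasing along the flow. At a point outside $B$, some $w_j$ with $3\le j\le m$ lies outside $[0,1]$. This $j$ belongs to a pair with positive coefficient, so $h\to\infty$ along the orbit. The open sets $\Phi_\tau^{-1}(H_t)$ therefore increase with $\tau$ and cover $\wX\setminus B$. Consequently:
\begin{equation}\label{eq:push}
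\text{if $K\subseteq\wX\setminus B$ is compact and $t\in\R$, then $\Phi_\tau(K)\subseteq H_t$ for all large $\tau$.}
\end{equation}

\emph{The positive half.} Take a map $S^j\to H_t$ with $0\le j\le k-2$, and extend it to a disk $D^{j+1}\to\wX$. By Citation~\ref{cit:transverse}(1), a small perturbation makes the disk miss $B$. Since $H_t$ is open, this changes the boundary sphere only by a homotopy in $H_t$. Now apply the flow. The boundary sphere stays in $H_t$ throughout, and by \eqref{eq:push} the whole disk eventually lies in $H_t$. So the original sphere is null-homotopic in $H_t$, and Lemma~\ref{lem:model} gives $[\chi]\in\Sigma^{k-1}(P_n)$.

\emph{The negative half.} On $B$, the differences $w_i-w_j$ for $i<j\le m$ are real and non-zero, so $\theta_{i,j}-\theta_{1,2}$ is locally constant. Since the coefficients sum to zero, $h=\sum a_{i,j}(\theta_{i,j}-\theta_{1,2})$ is constant on each component of $B$. Also, $h$ is unbounded below on $B$, because $B$ is $P_n$-invariant and $\chi\ne0$.

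Given any $s\le0$, we can therefore choose a component $B_0$ of $B$ that is disjoint from $H_s$. Let $D$ be a small $k$-disk that meets $B$ only at its center, crossing $B_0$ transversely there. By \eqref{eq:push}, the $(k-1)$-sphere $\Phi_\tau(\partial D)$ lies in $H_0$ for some $\tau\ge 0$. Suppose it bounded a disk in $H_s$. That disk misses $B_0$, and so does the cylinder swept out by $\partial D$ under the flow. Together with $D$, they would form a map $S^k\to\wX$ meeting $B_0$ exactly once, transversely, which contradicts Citation~\ref{cit:transverse}(2). So for every $s\le 0$, some $(k-1)$-sphere in $H_0$ cannot be filled in $H_s$. By Lemma~\ref{lem:model}, $[\chi]\notin\Sigma^k(P_n)$.
\end{proof}

\begin{theorem}[Separation]\label{thrm:separation}
If $3\le m\le n$ then $[\chi^m_n]\in\Sigma^{m-3}(P_n)\setminus\Sigma^{m-2}(P_n)$. In particular $\Sigma^{m-2}(P_n)$ is a proper subset of $\Sigma^{m-3}(P_n)$.
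\end{theorem}

\begin{proof}
In $\chi^m_n$ we have $a_{1,2}=1-\binom{m}{2}<0$, the other $a_{i,j}$ with $i<j\le m$ equal $1$, and the rest vanish. So Proposition~\ref{prop:one_neg} applies.
\end{proof}

We also recover the examples of kernels given in \cite{zaremsky17}. There, the second example required the computation of $\Sigma^1(P_n)$ from \cite{koban15}.

\begin{corollary}\label{cor:kernels}
If $3\le m\le n$ then $\ker(\chi^m_n)$ has type $\F_{m-3}$ and does not have type $\F_{m-2}$. If $n\ge4$ then the kernel of $\omega_{1,2}-\omega_{3,4}$ in $P_n$ is finitely generated and has no finite presentation.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:one_neg} to each character and to its negative, and use Citation~\ref{cit:kernels}. The second character involves four indices.
\end{proof}

It remains to see where the chain stops. The equality $\Sigma^{n-2}(P_n)=\Sigma^\infty(P_n)$ is due to Zaremsky \cite{zaremsky17}. The explicit description below is also known, since $\Sigma^{n-2}$ is empty for the quotient of $P_n$ by its center \cite{hughes24}. We use the usual Euler characteristic argument, as in \cite{kochloukova23} and \cite[Section~3]{ershov25}.

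\begin{theorem}\label{thrm:ceiling}
For $n\ge2$, both $\Sigma^{n-2}(P_n)$ and $\Sigma^\infty(P_n)$ consist precisely of the classes $[\sum a_{i,j}\omega_{i,j}]$ with $\sum a_{i,j}\ne0$.
\end{theorem}

\begin{proof}
Let $\chi=\sum a_{i,j}\omega_{i,j}$ be non-zero and put $a=\sum a_{i,j}$. The rotations $z\mapsto e^{2\pi\ii\tau}z$ lift to a flow on $\wX$ that adds $a\tau$ to $h$. If $a\ne0$, this identifies $\wX$ with $h^{-1}(0)\times\R$ and $H_t$ with $h^{-1}(0)\times(t,\infty)$. So every $H_t$ is contractible, and $[\chi]\in\Sigma^\infty(P_n)$.

Now suppose that $a=0$, which forces $n\ge3$, and assume that $[\chi]\in\Sigma^{n-2}(P_n)$. By openness we may take the $a_{i,j}$ to be integers, still summing to zero. Then $\ker(\chi)$ has type $\F_{n-2}$, by Observation~\ref{obs:symmetry} and Citation~\ref{cit:kernels}.

The coordinates $z_1$, $z_2-z_1$ and $(w_3,\dots,w_n)$ identify $X$ with $\C\times\C^*\times M$, where $M$ is the space of $n-2$ distinct ordered points in $\C\setminus\{0,1\}$. Forgetting points one at a time exhibits $M$ as an iterated bundle whose fibers are planes with $2,\dots,n-1$ punctures \cite{fadell62}. So $Q=\pi_1(M)$ has cohomological dimension at most $n-2$, and its Euler characteristic is $e(Q)=\prod_{r=2}^{n-1}(1-r)\ne0$.

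We have $P_n=\Z\times Q$, and $\chi$ kills the first factor because $a=0$. Thus $\ker(\chi)=\Z\times L$, where $L=\ker(\chi|_Q)$ and $Q/L\cong\Z$. The space $H_j(L;\Q)$ is a summand of $H_j(\ker(\chi);\Q)$, so it is finite dimensional for $j\le n-2$. It vanishes for $j>n-2$, since $L\le Q$. The Wang sequence
$$\cdots\to H_j(L;\Q)\to H_j(L;\Q)\to H_j(Q;\Q)\to H_{j-1}(L;\Q)\to\cdots$$
now gives $e(Q)=e(L)-e(L)=0$, a contradiction.
\end{proof}

\begin{remark}
The flow holds $\theta_{1,2}$ constant, which is why one coefficient in Proposition~\ref{prop:one_neg} may have a different sign from the rest. With two or more coefficients of each sign, $h$ need not be monotone along the flow, and the conclusion can fail. For instance, $\omega_{1,2}+\omega_{3,4}-\omega_{1,3}-\omega_{2,4}$ involves four indices, but its class lies outside $\Sigma^1(P_4)$ by \cite{koban15}.
\end{remark}

\begin{thebibliography}{KMM15}

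\bibitem[BNS87]{bieri87}
R.~Bieri, W.~D. Neumann, and R.~Strebel, \emph{A geometric invariant of discrete groups}, Invent. Math. \textbf{90} (1987), 451--477.

\bibitem[BR88]{bieri88}
R.~Bieri and B.~Renz, \emph{Valuations on free resolutions and higher geometric invariants of groups}, Comment. Math. Helv. \textbf{63} (1988), 464--497.

\bibitem[EZ25]{ershov25}
M.~Ershov and M.~C.~B. Zaremsky, \emph{Dense and empty BNSR-invariants of the McCool groups}, arXiv:2505.18826.

\bibitem[FN62]{fadell62}
E.~Fadell and L.~Neuwirth, \emph{Configuration spaces}, Math. Scand. \textbf{10} (1962), 111--118.

\bibitem[GG97]{gambaudo97}
J.-M. Gambaudo and \'E.~Ghys, \emph{Enlacements asymptotiques}, Topology \textbf{36} (1997), 1355--1379.

\bibitem[GP74]{guillemin74}
V.~Guillemin and A.~Pollack, \emph{Differential topology}, Prentice-Hall, 1974.

\bibitem[Hat02]{hatcher02}
A.~Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.

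\bibitem[HK24]{hughes24}
S.~Hughes and D.~Kielak, \emph{BNSR invariants and $\ell^2$-homology}, arXiv:2401.05545.

\bibitem[KMM15]{koban15}
N.~Koban, J.~McCammond, and J.~Meier, \emph{The BNS-invariant for the pure braid groups}, Groups Geom. Dyn. \textbf{9} (2015), 665--682.

\bibitem[KP15]{kohno15}
T.~Kohno and A.~Pajitnov, \emph{Circle-valued Morse theory for complex hyperplane arrangements}, Forum Math. \textbf{27} (2015), 2113--2128. arXiv:1101.0437.

\bibitem[KT08]{kassel08}
C.~Kassel and V.~Turaev, \emph{Braid groups}, Graduate Texts in Mathematics, vol. 247, Springer, 2008.

\bibitem[KV23]{kochloukova23}
D.~H. Kochloukova and S.~Vidussi, \emph{Higher dimensional algebraic fiberings of group extensions}, J. Lond. Math. Soc. (2) \textbf{108} (2023), 978--1003. arXiv:2205.05246.

\bibitem[Ren88]{renz88}
B.~Renz, \emph{Geometrische Invarianten und Endlichkeitseigenschaften von Gruppen}, Dissertation, Universit\"at Frankfurt, 1988.

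\bibitem[Sal87]{salvetti87}
M.~Salvetti, \emph{Topology of the complement of real hyperplanes in $\C^N$}, Invent. Math. \textbf{88} (1987), 603--618.

\bibitem[Var95]{varchenko95}
A.~Varchenko, \emph{Critical points of the product of powers of linear functions and families of bases of singular vectors}, Compositio Math. \textbf{97} (1995), 385--401.

\bibitem[Zar17]{zaremsky17}
M.~C.~B. Zaremsky, \emph{Separation in the BNSR-invariants of the pure braid groups}, Publ. Mat. \textbf{61} (2017), 337--362. arXiv:1507.08597.

\end{thebibliography}

\end{document}
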